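\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\ihom}{\preccurlyeq}
\newcommand{\wqo}{\textsc{wqo}}
\newcommand{\bqo}{\textsc{bqo}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

\title[Embeddability on functions: a short proof]{Embeddability on functions:\\ a short proof of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carroy, Pequignot and Vidny\'anszky proved that, for Polish $0$-dimensional spaces $X$ and $Y$ with $X$ compact, topological embeddability on $C(X,Y)$ is analytic complete unless it is a well-quasi-order. We give a short proof of this dichotomy. Completeness comes from a single construction on $X$, and the well-quasi-order comes from Higman's lemma, with no better-quasi-order theory.

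We also recover their theorems for non-compact domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about comparing functions by means of topological embeddings. Write $f\emb g$, and say that $f$ \emph{embeds} in $g$, when $\tau f=g\sigma$ for some pair of embeddings $\sigma:\dom f\to\dom g$ and $\tau:\im f\to\im g$.

This quasi-order appears in the basis theorems of Solecki \cite{Sol} and of Pawlikowski and Sabok \cite{PS}. Its behaviour on spaces $C(X,Y)$ of continuous functions was investigated by Carroy, Pequignot and Vidny\'anszky \cite{CPV}, and the three statements below are theirs. Throughout, $X$ is a Polish $0$-dimensional space, $Y$ is a Polish space, and $C(X,Y)$ carries the compact-open topology. (In \cite{CPV} the space $Y$ is also $0$-dimensional, which will play no role.) Non-isolated points are called \emph{limit points}.

The first statement describes chaos. Let $\G=2^{[\N]^2}$ be the space of graphs on $\N$, and let $G\ihom H$ mean that some injection $\N\to\N$ sends every edge of $G$ to an edge of $H$.

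\begin{theorem}\label{t:chaos}
Suppose that $X$ has infinitely many limit points and that $Y$ has at least one. Then $(\G,\ihom)$ reduces continuously to $(C(X,Y),\emb)$.
\end{theorem}

The second describes order.

\begin{theorem}\label{t:order}
Suppose that $Y$ is discrete, or that $X$ is locally compact and has only finitely many limit points. Then $(C(X,Y),\emb)$ is a well-quasi-order.
\end{theorem}

For compact domains they combine into the main result of \cite{CPV}.

\begin{corollary}[The dichotomy]\label{c:main}
For compact $X$, the quasi-order $(C(X,Y),\emb)$ is analytic complete or a well-quasi-order, and not both. The first alternative holds precisely when $X$ has infinitely many limit points and $Y$ is not discrete.
\end{corollary}

The only earlier proof we know of is the original one. We keep two of its ideas: an edge is coded by two convergent sequences on which a function takes the same values, and a point of the image is labelled by its fibre. The simplifications are as follows.

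In Section~\ref{s:emb} we observe that, on a compact domain, only the partition into fibres matters. Analyticity is then a matter of projecting an $F_\sigma$ set.

In \cite{CPV}, Theorem~\ref{t:chaos} is proved for the domains $\omega^2$ and $\omega^2+1$ and then transferred to $X$. The transfer uses a theory of regular pseudo-embeddings, a classification of the spaces with one limit point, and separate arguments for countable and uncountable $X$. In Section~\ref{s:chaos} we define and verify the reduction once, on $X$ itself.

The order side of \cite{CPV} rests on two better-quasi-order theorems: the strong form of Fra\"iss\'e's conjecture due to van Engelen, Miller and Steel \cite{vEMS}, and Carroy's theorem on Polish $0$-dimensional spaces \cite{Car}. In Section~\ref{s:order} we obtain the dichotomy without either, by coding a function with two finite words. The first of these theorems is used only in Subsection~\ref{s:noncompact}, to prove Theorem~\ref{t:order} for non-compact $X$. The dichotomy does not depend on that subsection.

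\section{Preliminaries}

\subsection{Spaces}

A family of sets \emph{tends to} a point $a$ if each neighbourhood of $a$ contains all but finitely many of its members. A \emph{condensation point} is a point with no countable neighbourhood. We need the following classical results; see \cite[(6.4), (6.5), (7.8)]{Kec} for the first two and \cite{MS} for the third.

\begin{fact}\label{f:spaces}\leavevmode
\begin{enumerate}
\item An uncountable Polish space has uncountably many condensation points.
\item Every Polish $0$-dimensional space embeds in $2^\omega$, which in turn embeds in every uncountable Polish space.
\item Every countable compact metrizable space is homeomorphic to a countable ordinal with its order topology.
\end{enumerate}
\end{fact}

Continuous maps will be assembled as follows.

\begin{lemma}\label{l:patch}
Let $\varphi,\psi$ be maps from a space $Z$ to a metric space, with $\psi$ continuous, and let $(A_k)_k$ be pairwise disjoint clopen subsets of $Z$. Suppose that $\varphi$ is continuous on each $A_k$, that $\varphi=\psi$ outside $\bigcup_kA_k$, and that $\sup_{x\in A_k}d(\varphi(x),\psi(x))\to0$. Then $\varphi$ is continuous.
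\end{lemma}

\begin{proof}
The map equal to $\varphi$ on $A_0\cup\dots\cup A_k$ and to $\psi$ elsewhere is continuous, and these maps converge uniformly to $\varphi$.
\end{proof}

\subsection{Quasi-orders}

A quasi-order is a \emph{well-quasi-order} (\wqo{}) if every sequence $(q_n)_n$ in it has $q_m\leq q_n$ for some $m<n$. Equivalently, every sequence has a non-decreasing subsequence. Ordinals are \wqo{}, and so are finite products of \wqo{}s. Finite words over a quasi-order are compared as follows: $s\leq t$ if $t$ has a subsequence of the same length as $s$ which dominates $s$ letter by letter.

\begin{theorem}[Higman's lemma \cite{Hig}]
The finite words over a \wqo{} form a \wqo{}.
\end{theorem}

A \emph{reduction} between quasi-orders is a map $\varphi$ with $p\leq q\Leftrightarrow\varphi(p)\leq\varphi(q)$. An analytic quasi-order on a Polish space is \emph{analytic complete} if every such quasi-order has a Borel reduction to it. Our source of completeness is the same as in \cite{CPV}.

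\begin{theorem}[Louveau--Rosendal \cite{LR}]\label{t:LR}
Every analytic quasi-order on a Polish space Borel reduces to $(\G,\ihom)$.
\end{theorem}

More precisely, \cite[Theorem 3.1]{LR} gives a reduction to embeddability between connected acyclic graphs. On these graphs embeddability coincides with $\ihom$, since an injective homomorphism sending a non-edge to an edge would create a cycle.

\section{Embedding functions}\label{s:emb}

When $X$ is compact, $\tau$ can be dropped from the definition of embeddability.

\begin{lemma}\label{l:fibres}
Let $X$ be compact and $f,g\in C(X,Y)$. Then $f\emb g$ if and only if some continuous injection $\sigma:X\to X$ satisfies
\[
f(x)=f(x')\iff g\sigma(x)=g\sigma(x')\qquad\text{for all }x,x'\in X.
\]
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, the condition says that $\tau(f(x))=g\sigma(x)$ defines an injection $\tau:\im f\to\im g$. For closed $F\subseteq Y$ the set $\tau^{-1}(F)=f\big((g\sigma)^{-1}(F)\big)$ is compact, so $\tau$ is continuous. Both $\sigma$ and $\tau$ are continuous injections with compact domain, hence embeddings.
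\end{proof}

For compact $X$, the spaces $C(X,X)$ and $C(X,Y)$ are Polish \cite[(4.19)]{Kec} and the evaluation maps are continuous.

\begin{theorem}\label{t:analytic}
For compact $X$, the relation $\emb$ on $C(X,Y)$ is analytic.
\end{theorem}

\begin{proof}
Consider the tuples $(\sigma,f,g,x,x')\in C(X,X)\times C(X,Y)^2\times X^2$ such that $x,x'$ witness the failure of injectivity of $\sigma$ or of the equivalence in Lemma~\ref{l:fibres}. They form a Boolean combination of four closed sets, defined by $x=x'$, $\sigma(x)=\sigma(x')$, $f(x)=f(x')$ and $g\sigma(x)=g\sigma(x')$. This set is therefore $F_\sigma$, and so is its projection along the compact space $X^2$. Thus the triples $(\sigma,f,g)$ as in Lemma~\ref{l:fibres} form a $G_\delta$ set, which projects onto $\emb$.
\end{proof}

\section{Chaos}\label{s:chaos}

In this section $X$ has infinitely many limit points and need not be compact. We regard $X$ as a subspace of $2^\omega$, on which we fix a compatible metric. Clopen means clopen in $X$.

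\subsection{First slice\dots}

\begin{lemma}\label{l:slice}
There are pairwise disjoint clopen sets $C_m$ and points $x_m\in C_m$, for $m\in\N$, and partitions of the sets $C_m\setminus\{x_m\}$ into non-empty clopen \emph{slices} $C_{m,n,p}$, for $n,p\in\N$, such that:
\begin{enumerate}
\item the family $(C_m)_m$ tends to a point $z\in2^\omega$, possibly outside $X$;
\item for each $m$, the family $(C_{m,n,p})_{n,p}$ tends to $x_m$;
\item every slice embeds in every other slice.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $X$ has infinitely many points of one of the following kinds:
\begin{itemize}
\item[(a)] condensation points;
\item[(b)] points isolated in the set of limit points, with no compact neighbourhood;
\item[(c)] points isolated in the set of limit points, with a compact neighbourhood.
\end{itemize}
Indeed, for uncountable $X$ we have (a). For countable $X$, the limit points form a countably infinite Polish space. Its isolated points are dense in it by Baire's theorem, so there are infinitely many of them.

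Choose distinct points $x_m$ of the same kind converging to some $z\in2^\omega$, all different from $z$. Give them pairwise disjoint clopen neighbourhoods $C_m$ whose diameters tend to $0$. This ensures (1). In cases (b) and (c), take $C_m$ so small that it contains no other limit point, and in case (c) take it compact.

In case (c), $C_m$ is a convergent sequence with its limit $x_m$, and we use singletons as slices. In the other cases, let $C_m=V_0\supseteq V_1\supseteq\cdots$ be a clopen neighbourhood basis at $x_m$. No $V_k$ is countable in case (a), and no $V_k$ is compact in case (b). So infinitely many of the rings $V_k\setminus V_{k+1}$ are uncountable, respectively infinite. After merging consecutive rings they all are, and we use them as slices, indexed by $\N^2$ in any way.

Property (2) is clear. For (3), the slices are all uncountable, or all countably infinite and discrete, or all singletons.
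\end{proof}

\subsection{\dots then fold}

Since $Y$ has a limit point, it contains a copy of the one-point compactification $\N^3\cup\{\infty\}$ of the discrete space $\N^3$. Let $U$ be the union of all slices. For $G\in\G$ define $f_G:X\to\N^3\cup\{\infty\}\subseteq Y$ by
\[
f_G(x)=
\begin{cases}
(n,m,p)&\text{if $x\in C_{m,n,p}$, $\{m,n\}\in G$ and $n<m$,}\\
(m,n,p)&\text{for all other $x\in C_{m,n,p}$,}\\
\infty&\text{if }x\notin U.
\end{cases}
\]
Thus $f_G$ is constant on each slice, $f_G^{-1}(\N^3)=U$, and:
\begin{itemize}
\item[$(*)$] two distinct slices receive the same value if and only if they are $C_{m,n,p}$ and $C_{n,m,p}$ for some edge $\{m,n\}$ of $G$ and some $p$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:chaos}]
\emph{Continuity.} Whether $f_G(x)=(m,n,p)$ depends only on whether $x\in C_{m,n,p}$, whether $x\in C_{n,m,p}$, and whether $\{m,n\}\in G$. So under $(G,x)\mapsto f_G(x)$ every point of $\N^3$ has a clopen preimage, and this map is continuous. It follows that $G\mapsto f_G$ is a continuous map $\G\to C(X,Y)$ \cite[Theorem 46.11]{Mun}.

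\smallskip
\emph{If $f_G\emb f_H$, then $G\ihom H$.} Let $(\sigma,\tau)$ be a witness. The image of $f_G$ is infinite and contains $\infty$, so $\infty$ is a limit point of it, and $\tau(\infty)=\infty$. Hence $\sigma^{-1}(U)=U$, and $\sigma$ maps the boundary of $U$ in $X$ into itself. This boundary consists of the points $x_m$, together with $z$ if $z\in X$. In the latter case $z$ is its only limit point, so $\sigma$ fixes $z$. Therefore $\sigma(x_m)=x_{h(m)}$ for some injection $h:\N\to\N$.

Let $\{m,n\}\in G$, and pick $a_p\in C_{m,n,p}$ and $b_p\in C_{n,m,p}$. Then $a_p\to x_m$ and $b_p\to x_n$, so for large $p$ we have $\sigma(a_p)\in U\cap C_{h(m)}$ and $\sigma(b_p)\in U\cap C_{h(n)}$. The function $f_H$ agrees on these two points because $f_G(a_p)=f_G(b_p)$. By $(*)$, $\{h(m),h(n)\}\in H$.

\smallskip
\emph{If $G\ihom H$, then $f_G\emb f_H$.} Let $h$ be a witness, fix a bijection $\langle\cdot,\cdot\rangle:\N^2\to\N$, and define an injection $\theta:\N^3\to\N^3$ by
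\[
\theta(m,n,p)=
\begin{cases}
(h(m),h(n),p)&\text{if }\{m,n\}\in G,\\
(h(m),h(m),\langle n,p\rangle)&\text{otherwise.}
\end{cases}
\]
The second line sends non-edges to the diagonal, where slices never share a value. So by $(*)$, for all $i,j\in\N^3$, the slices $C_i$ and $C_j$ have the same value under $f_G$ if and only if $C_{\theta(i)}$ and $C_{\theta(j)}$ have the same value under $f_H$.

Let $\sigma:X\to X$ embed each slice $C_i$ in $C_{\theta(i)}$, send each $x_m$ to $x_{h(m)}$, and fix all other points. Then $\sigma$ is injective, and $\tau(f_G(x))=f_H\sigma(x)$ defines an injection $\tau:\im f_G\to\im f_H$ fixing $\infty$. This $\tau$ is an embedding, because in both images the neighbourhoods of $\infty$ are the cofinite sets containing it and all other points are isolated.

It remains to see that $\sigma$ is an embedding, which we do with Lemma~\ref{l:patch}. The images of the slices of $C_m$ tend to $x_{h(m)}$. Comparing $\sigma$ with the constant map $x_{h(m)}$, we find that $\sigma$ is continuous on $C_m$. Next, both $(C_m)_m$ and $(\sigma(C_m))_m$ tend to $z$. Comparing $\sigma$ with the identity, we find that $\sigma$ is continuous on $X$. The same two steps, with the constant map $x_m$ and then the identity, apply to $\sigma^{-1}$, since the sets $\sigma(C_i)=\sigma(X)\cap C_{\theta(i)}$ and $\sigma(C_m)=\sigma(X)\cap C_{h(m)}$ are relatively clopen in $\sigma(X)$.
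\end{proof}

\section{Order}\label{s:order}

We now assume the hypothesis of Theorem~\ref{t:order}. Then $X$ or $Y$ is countable, so every $f\in C(X,Y)$ has countable image. We define a quasi-order $Q$ and labellings $\lambda_f:\im f\to Q$.

\smallskip
\emph{Case 1: $Y$ is discrete.} Let $Q$ be the set of clopen subsets of $X$ under topological embeddability, and let $\lambda_f(y)=f^{-1}(y)$.

\smallskip
\emph{Case 2: $X$ is locally compact with limit points $x_1,\dots,x_r$, where $r\geq0$.} Choose pairwise disjoint compact open sets $K_i\ni x_i$. Partition $X$ into the $2r+1$ \emph{cells} $\{x_i\}$, $K_i\setminus\{x_i\}$ and $X\setminus\bigcup_iK_i$. Let $Q=(\omega+1)^{2r+1}$ with the product order, and let $\lambda_f(y)$ list the cardinalities $|f^{-1}(y)\cap P|$ as $P$ ranges over the cells.

\begin{lemma}\label{l:lift}
Let $\tau:\im f\to\im g$ be an injection with $\lambda_f(y)\leq\lambda_g(\tau(y))$ for all $y$. If $\tau$ is an embedding, or if $X$ is compact, then $f\emb g$.
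\end{lemma}

\begin{proof}
By Lemma~\ref{l:fibres} and the definition of $\emb$, it is enough to find an embedding $\sigma:X\to X$ with $g\sigma=\tau f$.

In Case 1, embed each $f^{-1}(y)$ in $g^{-1}(\tau(y))$. The fibres of each function form a clopen partition of $X$, so the union of these maps is an embedding.

In Case 2, inject $f^{-1}(y)\cap P$ into $g^{-1}(\tau(y))\cap P$ for each $y$ and each cell $P$. The union $\sigma$ is an injection mapping every cell into itself. It embeds each convergent sequence $K_i$ in itself, and likewise the discrete space $X\setminus\bigcup_iK_i$. These sets form a clopen partition of $X$, so $\sigma$ is an embedding.
\end{proof}

\subsection{The good, the bad and the compact}

For compact $X$ we are left with pure combinatorics. Given maps $u:A\to W$ and $v:B\to W$ into a quasi-order, write $u\leq v$ if there is an injection $t:A\to B$ with $u(a)\leq v(t(a))$ for all $a\in A$.

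The next lemma is a very special case of Nash-Williams's theorem on sequences \cite{NW}, but it has a direct proof. The ingredients are classical: see Rado \cite{Rad} for the passage from sequences to downward closed sets, and Maclagan \cite{Mac} for such subsets of $\N^k$.

\begin{lemma}\label{l:families}
Let $\alpha$ be an ordinal, $1\leq k<\omega$, and give $W=\alpha^k$ the product order. The maps from countable sets to $W$ are \wqo{} under $\leq$.
\end{lemma}

\begin{proof}
For $u:A\to W$ put
\[
D_u=\{w\in W\mid w\leq u(a)\text{ for infinitely many }a\},\qquad A_u=\{a\in A\mid u(a)\notin D_u\}.
\]
The set $A_u$ is finite. Otherwise, as $W$ is \wqo{}, it would contain distinct $a_0,a_1,\dots$ with $u(a_0)\leq u(a_1)\leq\cdots$, giving $u(a_0)\in D_u$.

The set $D_u$ is downward closed, and the set $M$ of minimal elements of its complement is finite. Hence
\[
D_u=\bigcap_{m\in M}\ \bigcup_{i<k}\ \{w\in W\mid w_i<m_i\}.
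\]
By distributivity, $D_u$ is a finite union of boxes $\{w\in W\mid w_i<\beta_i\text{ for all }i<k\}$ with corners $\beta\in(\alpha+1)^k$.

Attach two finite words to $u$: one listing the values $u(a)$ for $a\in A_u$, the other listing these corners. By Higman's lemma the pairs of such words are \wqo{}. It thus suffices to show that $u\leq v$ whenever both words of $u$ lie below the corresponding words of $v$.

The first words provide a suitable injection $t$ on $A_u$, and the second words give $D_u\subseteq D_v$. Extend $t$ to the remaining elements $a$ of $A$ one at a time, in order type at most $\omega$. Since $u(a)\in D_v$, infinitely many $b$ satisfy $u(a)\leq v(b)$, and only finitely many of them have been used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order} for compact $X$]
By Lemma~\ref{l:lift}, $\lambda_f\leq\lambda_g$ implies $f\emb g$. In Case 2, Lemma~\ref{l:families} applies directly to the maps $\lambda_f$.

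In Case 1 the labels are compact spaces $K$. Let $o(K)$ be a countable ordinal homeomorphic to $K$ if $K$ is countable, and $\omega_1$ otherwise. By Fact~\ref{f:spaces} this is possible, and $K$ embeds in $L$ whenever $o(K)\leq o(L)$. Apply Lemma~\ref{l:families} to the maps $o\circ\lambda_f$, with $W=\omega_1+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
If $X$ has infinitely many limit points and $Y$ is not discrete, then $\emb$ is analytic complete by Theorems~\ref{t:analytic}, \ref{t:chaos} and~\ref{t:LR}. Otherwise it is \wqo{}, as we have just seen. The alternatives exclude each other because equality on $\N$ is analytic and reduces to no \wqo{}.
\end{proof}

\subsection{Once upon a time without compactness}\label{s:noncompact}

For non-compact $X$, Lemma~\ref{l:lift} requires $\tau$ to be an embedding. Here we follow \cite{CPV} in using better-quasi-orders (\bqo{}s), for which see \cite{Peq}. Well-orders are \bqo{}, and \bqo{}s are \wqo{}. The property is preserved by finite products and by adding a least or a greatest element. It passes from $Q$ to $P$ if some $c:P\to Q$ satisfies $c(p)\leq c(p')\Rightarrow p\leq p'$.

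\begin{theorem}[{van Engelen--Miller--Steel \cite[Theorem 3.5]{vEMS}}]
Let $R$ be a \bqo{}. For maps $u,v$ from countable linear orders to $R$, say that $u$ is below $v$ if some strictly increasing $t:\dom u\to\dom v$, continuous for the order topologies, satisfies $u(a)\leq v(t(a))$ for all $a$. This quasi-order is a \bqo{}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:order} in general]
A countable metrizable space labelled in a \bqo{} $R$ can be embedded in $\Q$ \cite[(7.12)]{Kec}. Label the remaining rationals with a new least element. A continuous strictly increasing map $\Q\to\Q$ is a topological embedding, so the theorem above gives:
\begin{itemize}
\item[$(\dagger)$] countable metrizable spaces labelled in a \bqo{} are \bqo{} under topological embeddings that do not decrease labels.
\end{itemize}
In Case 2, $Q$ is a finite product of well-orders, hence \bqo{}. In Case 1, its countable members are \bqo{} by $(\dagger)$ with a single label, and each uncountable member is a greatest element. So $Q$ is again \bqo{}, as was first shown in \cite{Car}. Applying $(\dagger)$ to the labellings $\lambda_f$ and then Lemma~\ref{l:lift}, we conclude that $(C(X,Y),\emb)$ is \bqo{}, and in particular \wqo{}.
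\end{proof}

\section{Concluding remarks}

It is conjectured in \cite{CPV} that local compactness can be removed from Theorem~\ref{t:order}, and we do not settle this. Our argument stops at Lemma~\ref{l:lift}. Near a limit point with no compact neighbourhood, an injection fixing that point need not be continuous, so labels that only count the points of a fibre no longer suffice.

The chaos side depends on $\sigma$ and $\tau$ being embeddings. For the coarser relation of continuous reducibility, Carroy and Pequignot \cite{CP} have shown that all continuous functions between Polish $0$-dimensional spaces are \wqo{}.

\end{document}
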